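\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
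\newcommand{\eps}{\epsilon}

\begin{document}
\title{Splitting theorems for elliptic Lie algebroids and Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal form theorems of Bursztyn, Lima and Meinrenken describe Lie algebroids and Dirac structures near a transversal. Over the complex numbers they require a certain Euler-like vector field to be real. We remove this requirement for all elliptic structures: near an arbitrary transversal, an elliptic complex Lie algebroid or Dirac structure is the pull-back of a holomorphic one, equivariantly for any compact group of symmetries. The main step is to show that every elliptic structure is globally isomorphic to a real analytic one. Consequences include a local classification of elliptic structures by holomorphic germs, and an equivariant form of Bailey's theorem on generalized complex manifolds.
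\end{abstract}
\maketitle

\section{Introduction}

A splitting theorem writes a geometric structure, near a given point, as the product of a standard factor along the range of its anchor and a transverse factor whose anchor vanishes at that point. Bursztyn, Lima and Meinrenken \cite{blm} showed that for a real Lie algebroid or Dirac structure $E$ over $M$, this is the local case of a normal form around transversals. If $i\colon N\hookrightarrow M$ is transverse to the anchor, then $N$ has a tubular neighborhood $p\colon U\to N$ with
\begin{equation}\label{eq:real}
E|_U\cong p^!i^!E,
\end{equation}
up to a $B$-field transform in the Dirac case. (See \cite{bblm} for extensions to further structures.) Their proof integrates a section of $E$ whose anchor is an Euler-like vector field. If $E$ is complex, such a section still exists, but its anchor is a complex vector field and has no flow. For this reason the complex version of the theorem \cite[Remark 5.2]{blm} assumes that the vector field is real. The closest earlier results in the complex setting are the following:
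\begin{enumerate}
\item Nirenberg's complex Frobenius theorem \cite{nir1}, which treats Levi-flat involutive subbundles of $T_\C M$, that is, a class of Lie algebroids with injective anchor;
\item the splitting theorems for generalized complex structures \cite{ab,blm}, and for complex Dirac structures and Lie algebroids under constant rank assumptions \cite{ar,ag1,ag2}, which split off the real directions in the range of the anchor and leave the complex ones in the transverse factor;
\item Bailey's theorem \cite{bai}, proved by a Nash--Moser iteration, that a generalized complex manifold is locally the product of a symplectic and a holomorphic Poisson manifold. The holomorphic factor is unique by Bailey--Gualtieri \cite{bg}, and there is a version near certain submanifolds of complex type \cite{bcd}.
\end{enumerate}

In this article we drop the reality assumption for all \emph{elliptic} structures, those whose anchor satisfies $\an(E)+\ol{\an(E)}=T_\C M$. Complex structures, transversely holomorphic foliations and generalized complex structures are of this kind. Formula \eqref{eq:real} cannot survive unchanged: for $E=T^{0,1}\C$ and $N=\R$, its right hand side is the complexification of a real foliation. The remedy is to let the retraction take values in a complexification of $N$. Our main result, Theorem \ref{th:main}, says that for \emph{every} transversal $N$, compact or not,
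\[ E|_U\cong f^!A. \]
Here $A$ is a holomorphic Lie algebroid or Dirac structure over a complex manifold $X$ with $\dim_\C X=\dim N$, and $f\colon U\to X$ embeds $N$ as a totally real submanifold. The rank of the anchor may vary, and the result is equivariant for compact groups. Locally, $E$ is the product of a complexified tangent bundle and a holomorphic structure whose anchor vanishes at the base point, and this holomorphic germ is unique. For Lie algebroids, no weaker condition on the range of the anchor at a point can replace ellipticity.

The main tool is Theorem \ref{th:analytic}: every elliptic structure is \emph{globally} isomorphic to a real analytic one. For symplectic forms this is a theorem of Kutzschebauch--Loose \cite{kl}; we have not found it in the literature for generalized complex structures. It supplies the analyticity needed for Weinstein's approach to complex Lie algebroids by holomorphic continuation \cite{wei}. The idea of gaining analyticity from an elliptic gauge condition comes from Malgrange's proof of the Newlander--Nirenberg theorem \cite{mal}. We globalize it with Whitney's approximation scheme \cite{whi}, and need only the implicit function theorem in Banach spaces. In particular, we obtain a proof of Bailey's theorem that avoids Nash--Moser estimates and allows for a group action. The price is that, unlike those of \cite{blm}, our isomorphisms are not explicit. We also do not treat noncompact groups, or anchored bundles without a bracket.

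Section \ref{sec:prelim} collects the constructions we need. We prove analyticity in Section \ref{sec:analytic} and the normal form theorem in Section \ref{sec:normal}. Section \ref{sec:gcs} specializes to generalized complex manifolds. In Section \ref{sec:relative} we go beyond the elliptic case, with a local splitting theorem that contains the real, the Levi-flat and the elliptic situations at once.

\section{Complex Lie algebroids and Dirac structures}\label{sec:prelim}

\subsection{Notation and conventions}\label{subsec:notation}
We use the conventions of \cite{blm}. The bundle $\T_\C M=T_\C M\oplus T^*_\C M$ carries the pairing $\la v+\mu,v'+\mu'\ra=\mu(v')+\mu'(v)$ and the Courant bracket twisted by a closed complex 3-form $\eta$. A \emph{structure} over $M$ will mean either a complex Lie algebroid $E$, with anchor $\an\colon E\to T_\C M$, or a complex Dirac structure $E\subseteq\T_\C M$. Its pull-back under a map $\varphi$ transverse to the anchor is denoted $\varphi^!E$. For a Dirac structure and a complex 2-form $\omega$, the $B$-field transform $E^\omega=\{v+\mu+\iota_v\omega\mid v+\mu\in E\}$ is a Dirac structure relative to $\eta+d\omega$. An \emph{isomorphism} of Dirac structures consists of a diffeomorphism $\varphi$ and a 2-form $\omega$ with $E'=(\varphi^!E)^\omega$ and $\eta'=\varphi^*\eta+d\omega$.

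\begin{definition}
A structure $E$ is \emph{elliptic} if $\an(E)+\ol{\an(E)}=T_\C M$. A submanifold $N\subseteq M$ is a \emph{transversal} if $\an(E)+T_\C N=T_\C M$ along $N$.
\end{definition}

Ellipticity is equivalent to $\an(E)+TM=T_\C M$, and also to the condition that no nonzero real covector annihilates $\an(E)$.

Throughout, $G$ is a compact Lie group acting by automorphisms of $E$. In the Dirac case this means an action on $M$ preserving $\eta$ and $E$, and an isomorphism is equivariant if $\varphi$ is equivariant and $\omega$ is invariant.

`Analytic' means real analytic. We use the following standard facts. A smooth $G$-manifold has an analytic structure for which the action is analytic \cite{ill}. An analytic manifold admits a closed analytic embedding into Euclidean space, and its analytic vector bundles are direct summands of trivial ones. Smooth sections can be approximated by analytic ones in the strong topology, and closed forms are cohomologous to analytic ones. (These follow from \cite{gra,whi} and Cartan's Theorem B.) By averaging, the last two statements hold equivariantly. In particular, there are invariant analytic metrics and connections.

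\subsection{Pull-backs of holomorphic structures}
Let $A$ be a holomorphic Lie algebroid or Dirac structure over a complex manifold $X$. It defines an elliptic structure $\wh A=T^{0,1}X\oplus A$, see \cite{lsx}. In the Lie algebroid case, the holomorphic sections of $A$ keep their brackets and commute with the $\p/\p\bar z_j$. For a smooth map $f\colon U\to X$, let $\p f\colon T_\C U\to T^{1,0}X$ be the $(1,0)$-part of the complexified differential. Then $f$ is transverse to the anchor of $\wh A$ if and only if $\p f(T_\C U)+\an(A)=T^{1,0}X$, and in this case we write $f^!A=f^!\wh A$. As an anchored vector bundle,
\[ f^!A=\{(v,e)\in T_\C U\times A\mid \p f(v)=\an(e)\}. \]

Conversely, let $E$ be an analytic structure over $M$ (with analytic $\eta$, in the Dirac case). It extends to a holomorphic structure $\bE$ over a complexification $Z\supseteq M$, and $E$ is the pull-back of $\bE$ under the inclusion. An analytic $G$-action extends as well. We shrink $Z$ around $M$ whenever convenient.

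\subsection{Homotopies}
\begin{lemma}\label{lem:homotopy}
Let $F$ be a structure over $U\times[0,1]$ with a section $\eps$ whose anchor is $\p_t$, and let $j_t(x)=(x,t)$. Then there is an isomorphism $j_0^!F\cong j_1^!F$ covering the identity, which is equivariant if $\eps$ is invariant. In the Dirac case, with $\eps=\p_t+\alpha$, it is the $B$-field transform by
$\int_0^1j_t^*(d\alpha+\iota_{\p_t}\eta)\,dt$.
\end{lemma}
\begin{proof}
The derivation $[\eps,\cdot]$ covers a real vector field. Hence it generates a local flow of automorphisms of $F$, covering the translations in $t$, and this flow identifies the restrictions to the slices. The formula in the Dirac case is the one for Courant flows in \cite[Section 5.3]{blm}.
\end{proof}

Let $E$ be analytic, and choose an invariant analytic connection $\nabla$ on $E$, extended holomorphically to $\bE$. For small $v\in\bE$, the equations
\[ \dot\gamma=\an(e),\qquad \nabla_{\dot\gamma}e=0,\qquad e(0)=v \]
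define a path $e(t)$ in $\bE$, $0\le t\le 1$, with base path $\gamma(t)=:\exp(tv)$. The map $\exp$ is holomorphic and equivariant. Its differential along the zero section is $(\xi,v)\mapsto\xi+\an(v)$. Such sprays were used for normal forms of real Dirac structures in \cite{fm}.

\begin{lemma}\label{lem:exp}
Let $v$ be a smooth invariant section of $E$ over an invariant open set $U\subseteq M$. Suppose that the maps $f_t=\exp(tv)\colon U\to Z$, $0\le t\le1$, are defined and transverse to the anchor of $\bE$. Suppose also that $f_1$ takes values in an invariant complex submanifold $i_X\colon X\hookrightarrow Z$ transverse to the anchor. Then $E|_U\cong f_1^!(i_X^!\bE)$, by an equivariant isomorphism covering the identity.
\end{lemma}
\begin{proof}
The pull-back of $\bE$ under $(x,t)\mapsto f_t(x)$ has the section $(\p_t,e(t))$. Apply Lemma \ref{lem:homotopy}, noting that $f_0^!\bE=E|_U$.
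\end{proof}

\subsection{Lie algebroids as Dirac structures}
Given a character $\chi\colon G\to \mathrm U(1)$, the \emph{twisted action} on $\T_\C M$ is
$g\cdot(v+\mu)=g_*v+\chi(g)g_*\mu$.
When using it, we call a form $\beta$ invariant if $g^*\beta=\chi(g)\beta$. If $\eta$ is invariant, the twisted action preserves the anchor and the bracket, and multiplies the pairing by $\chi$. It commutes with $B$-field transforms by invariant forms.

Note also that if $\mathrm U(1)$ acts by automorphisms on a Lie algebroid, then the fixed vectors form a Lie subalgebroid along the fixed point set in the base. Indeed, their anchors are tangent to that set, and their brackets can be computed from invariant extensions. We call this subalgebroid the \emph{fixed part}.

\begin{lemma}\label{lem:dual}
Let $E\to M$ be a complex Lie algebroid. The total space of the complex dual $E^*$ carries a complex Dirac structure $L(E)$, with $\eta=0$, invariant under the twisted action of $G\times\mathrm U(1)$ for $\chi(g,z)=z$. Its fixed part under $\mathrm U(1)$ is canonically isomorphic to $E$. If $E$ is elliptic, so is $L(E)$.
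\end{lemma}
\begin{proof}
The functions on $E^*$ that are holomorphic along the fibers carry the usual linear Poisson bracket. Let $L(E)$ be spanned by the elements $Y+dH$, where $H$ is such a function and $Y$ acts on such functions as $\{H,\cdot\}$. Choose coordinates $x^i$ and a frame $e_\alpha$, with structure functions $a^i_\alpha,\ c^\gamma_{\alpha\beta}$ and dual fiber coordinates $p_\alpha$. Then $L(E)$ has the frame
\[ \sigma_\alpha=a_\alpha^i\frac{\p}{\p x^i}+c_{\alpha\beta}^\gamma p_\gamma\frac{\p}{\p p_\beta}+dp_\alpha,\qquad
-a^i_\beta\frac{\p}{\p p_\beta}+dx^i,\qquad \frac{\p}{\p\bar p_\alpha}. \]
It is Lagrangian by skew-symmetry of the bracket, and involutive by the Jacobi identity. The three types of sections have $\mathrm U(1)$-weights $0,1,-1$. So the fixed part is spanned by the $\sigma_\alpha|_M$, which have the same anchors and brackets as the $e_\alpha$. A real covector annihilating the anchor of $L(E)$ annihilates all $\p/\p\bar p_\alpha$. It therefore comes from $M$, where it annihilates $\an(E)$.
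\end{proof}

\section{Analyticity of elliptic structures}\label{sec:analytic}

\subsection{The analyticity theorem}
\begin{theorem}[Analyticity]\label{th:analytic}
Every elliptic complex Lie algebroid or Dirac structure, with an action of a compact Lie group $G$, is equivariantly isomorphic to an analytic one with an analytic $G$-action.
\end{theorem}

We will deduce this from a more precise statement.

\begin{proposition}\label{prop:gauge}
Let $M$ be an analytic $G$-manifold, and let $E\subseteq\T_\C M$ be an elliptic Dirac structure relative to an analytic 3-form $\eta$. Suppose $E$ and $\eta$ are invariant under the action twisted by a character $\chi$. Then there are an equivariant diffeomorphism $\varphi$ and an invariant 2-form $\omega$ such that $(\varphi^!E)^\omega$ is an analytic Dirac structure relative to $\eta$. Furthermore:
\begin{enumerate}
\item[(a)] $\varphi$ and $\omega$ are analytic near every $x$ such that $E$ is analytic near $\varphi(x)$;
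\item[(b)] if $\chi=1$, $\eta$ is real and $E\cap\ol E=0$, one can take $\omega$ real.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:analytic}]
For a Dirac structure, choose an invariant analytic structure on $M$, make $\eta$ analytic by an invariant $B$-field transform, and apply the proposition with $\chi=1$. For a Lie algebroid, choose a $G\times\mathrm U(1)$-invariant analytic structure on $E^*$ and apply the proposition to $L(E)$. The fixed part of the resulting Dirac structure is an analytic Lie algebroid, equivariantly isomorphic to $E$.
\end{proof}

Here is an outline of the proof of the proposition. Infinitesimally, the gauge transformations, the deformations of $E$ and the integrability condition form the elliptic complex $\Gamma(\wedge^\bullet E^*)$ in degrees $1,2,3$. We will not make the `divergence' of the deformation vanish, but only make it analytic. Since analytic sections are dense, there is no obstruction to this. Together with integrability, it gives an elliptic system with analytic coefficients.

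\subsection{Analytic regularity}
For a single solution, the following lemma is classical \cite{mor}. Parameters will be needed only in Section \ref{sec:relative}. The proof is the `parameter trick', as in \cite{ang}.

\begin{lemma}\label{lem:regularity}
Let $w_y(x)$ be a smooth family of solutions of a system
\[ \sum A^{ij}(x,w,\p w)\,\p_i\p_jw=b(x,w,\p w,c(y)), \]
where $A^{ij},b$ are analytic and $c$ is a smooth map to a finite-dimensional space. Suppose the system is strongly elliptic along the solutions. Then locally $w_y(x)$ extends to a smooth function of $(x,y)$, for complex $x$, which is holomorphic in $x$. The same holds for first order systems $\sum A^i(x,w)\p_iw=b(x,w,c(y))$ with analytic coefficients and injective symbol.
\end{lemma}
\begin{proof}
The second case reduces to the first by applying $\sum(A^j)^\top\p_j$. Fix $(x_0,y_0)$, and a ball $B$ around $x_0$ so small that the linearized Dirichlet problem at $w_{y_0}$ is uniquely solvable in $C^{2,\alpha}(\ol B)$. Choose $\varrho\in C_c^\infty(B)$ with $\varrho(x_0)=1$. For a small vector $a$, the function $x\mapsto w_y(x+\varrho(x)a)$ has the same boundary values as $w_y$. It solves a transformed equation, given by a map into $C^\alpha(\ol B)$ that is analytic in $a$, in $c$, and in the unknown in $C^{2,\alpha}(\ol B)$. By the analytic implicit function theorem, it is an analytic function of $(a,c(y),w_y|_{\p B})$. Evaluating at $x_0$ shows the same for $w_y(x_0+a)$.
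\end{proof}

\subsection{Proof of Proposition \ref{prop:gauge}}\label{subsec:gauge}

\emph{Step 1: Gauge transformations.}
Fix an invariant analytic Riemannian metric. It gives an invariant Hermitian metric on $\T_\C M$, for which the orthogonal complement of a Lagrangian subspace is Lagrangian. The orthogonal projections onto Lagrangian subspaces form an analytic submanifold of $\on{End}(\T_\C M)$. Approximate the projection onto $E$ by an invariant analytic section, and retract it fiberwise onto this submanifold. This gives an invariant analytic Lagrangian subbundle $R$, as close to $E$ as we wish in the strong $C^0$-topology.

Put $W=R^*$, and let $G$ act on each $\wedge^kW$ by the induced action multiplied by $\chi$. A Lagrangian subbundle close to $R$ is the graph of a map $\lambda^\sharp$ from $R$ to its orthogonal complement. We describe it by $\lambda\in\Gamma(\wedge^2W)$, where $\lambda(e,e')=\la e,\lambda^\sharp e'\ra$. For a real covector $\zeta$, let $\theta(\zeta)=\zeta\circ\an|_R\in W$.

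Since ellipticity is an open condition, $\theta(\zeta)\ne0$ for $\zeta\neq0$, and $\an(R)+TM=T_\C M$. The latter means that the real-linear map
\[ TM\oplus T^*_\C M\to W,\qquad w\mapsto\la w,\cdot\ra|_R \]
is onto. Let $j$ be its right inverse of minimal norm, which is analytic and equivariant. In case (b), $R$ contains no nonzero real vectors, and we let $j$ be the inverse of the isomorphism $TM\oplus T^*M\to W$ instead.

For a $C^1$-small section $s$ of $W$, write $j(s)=Y+\beta$. Let $\varphi_t=\on{Exp}(tY)$ be given by the Riemannian exponential map, and define
\begin{equation}\label{eq:Es}
E_s=(\varphi_1^!E)^{\omega},\qquad \omega=-d\beta-\int_0^1\varphi_t^*(\iota_{\dot\varphi_t}\eta)\,dt .
\end{equation}
Since $\varphi_1^*\eta+d\omega=\eta$, this is a Dirac structure relative to $\eta$. Let $\lambda(s)\in\Gamma(\wedge^2W)$ describe it as a graph. The value of $\lambda(s)$ at a point is a smooth function of the 1-jet of $s$ at that point, and $s\mapsto\lambda(s)$ is equivariant.

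\medskip\noindent
\emph{Step 2: Two elliptic systems.}
Using an invariant analytic connection, define $\D=\sum_i\theta(dx^i)\wedge\nabla_i$ on $\Gamma(\wedge^\bullet W)$. Let $\D^*$ be its formal adjoint, and put
\[ \Phi(s)=\D^*\lambda(s)+\D\D^*s\in\Gamma(W). \]
This is an equivariant quasilinear operator of second order, with smooth coefficients. The graph of $\lambda$ is a Dirac structure if and only if its Courant tensor $\Upsilon(\lambda)\in\Gamma(\wedge^3W)$ vanishes. Hence, if $\Phi(s)=\psi$, then $\lambda=\lambda(s)$ and the function $u=\D^*s$ solve
\begin{equation}\label{eq:system}
\Upsilon(\lambda)=0,\qquad \D^*\lambda+\D u=\psi .
\end{equation}
The left hand sides form a quasilinear first order operator with \emph{analytic} coefficients, since they do not involve $E$. We claim that for $R$ close enough to $E$ there is a continuous function $\delta>0$ such that, whenever $|s|+|\nabla s|<\delta$, the map $\varphi_1$ is a diffeomorphism, $\lambda(s)$ is defined, and
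\begin{enumerate}
\item[(I)] the linearization of $\Phi$ at $s$ is strongly elliptic;
\item[(II)] the system \eqref{eq:system} has injective symbol at $\lambda(s)$.
\end{enumerate}
The first two properties are clear. Conditions (I) and (II) are open conditions on the 1-jet of $s$, and for $s=0$ they are open conditions on the pair of subspaces $R_x,E_x$. So it suffices to check them for $s=0$ at a point where $R_x=E_x$. Write $\theta=\theta(\zeta)$, and let $\iota_\theta$ be the adjoint of $\theta\wedge$.

Replace derivatives of $w=Y+\beta$ by multiplication with $\zeta$. To first order, \eqref{eq:Es} then moves $e=v+\mu\in E$ by
\[ -\zeta(v)Y+\mu(Y)\zeta-\iota_v(\zeta\wedge\beta)=-\theta(e)\,w+\la w,e\ra\,\zeta . \]
Pairing with a second element of $E$, we see that the linearization of $\lambda$ has symbol $\dot s\mapsto\theta\wedge\dot s$. So the linearization of $\Phi$ has symbol $-(\iota_\theta\,\theta\wedge{}+\theta\wedge\iota_\theta)=-|\theta|^2$, which proves (I).

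For a frame $e_k$ of $R$, put $\sigma_k=e_k+\lambda^\sharp e_k$. The terms of $\Upsilon(e_1,e_2,e_3)=\la[\![\sigma_1,\sigma_2]\!],\sigma_3\ra$ containing derivatives of $\lambda$ are the cyclic sum of $-\an(\sigma_1)\big(\lambda(e_2,e_3)\big)$. So at $\lambda=0$, the kernel of the symbol of \eqref{eq:system} is given by $\theta\wedge\dot\lambda=0$ and $\iota_\theta\dot\lambda=\dot u\,\theta$. Applying $\iota_\theta$ to the second equation gives $\dot u=0$, and then $|\theta|^2\dot\lambda=0$. This proves (II).

\medskip\noindent
\emph{Step 3: There is a smooth invariant $s$ with $|s|+|\nabla s|<\delta$ such that $\Phi(s)$ is analytic.}
Embed $M$ as a closed analytic submanifold of $\R^d$, and $W$ as a real analytic subbundle of $M\times\R^k$. For $h\colon\R^d\to\R^k$, let $[h]$ be the $G$-average of the orthogonal projection of $h|_M$ to $W$. Let $\OO$ be the space of maps $h$ that extend to entire functions on $\C^d$. Then $[h]$ is analytic for $h\in\OO$. For $n\ge1$, let $B_n\subseteq\R^d$ be the closed ball of radius $n$, and put
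\[ K_n=G\cdot(M\cap B_n),\qquad Q_n=\{z\in\C^d\mid |\on{Re}z|+|\on{Im}z|\le n-1\}. \]
For $n=0$ let these sets be empty. Starting from $s_0=0$ and $h_0=0$, we construct smooth invariant sections $s_n$ and $h_n\in\OO$ such that $\Phi(s_n)=[h_n]$ near $K_n$. We also require that $s'=s_{n+1}-s_n$ has compact support and
\begin{equation}\label{eq:small}
\|s'\|_{C^n}<2^{-n},\qquad |s'|+|\nabla s'|<2^{-n-2}\delta,\qquad \sup_{Q_n}|h_{n+1}-h_n|<2^{-n}.
\end{equation}
Then $s_n$ converges in $C^\infty$ to a section $s$, and $h_n$ converges locally uniformly on $\C^d$ to some $h\in\OO$, with $\Phi(s)=[h]$.

Given $s_n$ and $h_n$, choose a compact invariant domain $\Omega\subseteq M$ with smooth boundary, containing $K_{n+1}$ in its interior. On $\Omega$, the section $\Phi(s_n)-[h_n]$ is the restriction of some $g\in C_c^\infty(\R^d,\R^k)$ vanishing on $B_n$. The convolutions $g_\tau\in\OO$ of $g$ with the Gaussians $(\pi\tau)^{-d/2}e^{-x^2/\tau}$ converge to $g$ in $C^\infty$ as $\tau\to0$. They converge to zero uniformly on $Q_n$, because $\on{Re}\sum_i(z_i-x_i)^2\ge1$ for $z\in Q_n$ and $x\notin B_n$.

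Fix $l\ge n+\dim M+2$, and work with Sobolev spaces of invariant sections over $\Omega$. The map $t\mapsto\Phi(s_n+t)$ is smooth from a neighborhood of $0$ in $H^{l+2}\cap H^1_0$ to $H^l$. By (I), its derivative at $0$ is Fredholm: this holds for the Dirichlet problem of any strongly elliptic system \cite[Chapter 5]{tay}, and passes to invariant sections by averaging. Gaussian convolution shows that $[\OO]$ is dense in $H^l$. Hence there is a finite-dimensional subspace $C\subseteq\OO$ such that
\begin{equation}\label{eq:submersion}
(t,c)\mapsto\Phi(s_n+t)-[c],\qquad c\in C,
\end{equation}
is a submersion at $(0,0)$. Its value there is $[h_n+g]$. So for small $\tau$ there are $(t_\tau,c_\tau)$, tending to zero with $\tau$, such that
\[ \Phi(s_n+t_\tau)=[h_n+g_\tau+c_\tau]\quad\text{on }\Omega . \]
By elliptic regularity, $t_\tau$ is smooth in the interior of $\Omega$. Let $\varrho$ be an invariant cutoff function supported there, and equal to $1$ near $K_{n+1}$. For small $\tau$, the choices $s_{n+1}=s_n+\varrho\,t_\tau$ and $h_{n+1}=h_n+g_\tau+c_\tau$ satisfy \eqref{eq:small}.

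\medskip\noindent
\emph{Step 4: Conclusion.}
For this $s$, the system \eqref{eq:system} has an analytic right hand side. By (II) and Lemma \ref{lem:regularity}, $\lambda(s)$ is analytic, and hence so is $E_s$. If $E$ is analytic near $\varphi_1(x)$, then $\Phi$ has analytic coefficients near the jet of $s$ at $x$. By (I) and Lemma \ref{lem:regularity}, $s$ is then analytic near $x$, which gives (a). In case (b), $\beta$ and $\eta$ are real, and hence so is $\omega$. \qed

\section{Transversals}\label{sec:normal}

\subsection{Normal form theorem}
\begin{theorem}[Transversals for elliptic structures]\label{th:main}
Let $E$ be an elliptic complex Lie algebroid or Dirac structure over $M$, and $N\subseteq M$ a transversal. Then there exist
\begin{enumerate}
\item a holomorphic Lie algebroid, respectively Dirac structure, $A$ over a complex manifold $X$ with $\dim_\C X=\dim N$,
\item an open neighborhood $U$ of $N$, and a smooth map $f\colon U\to X$ such that $\p f$ is surjective and $f|_N$ is a totally real embedding,
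\end{enumerate}
together with an isomorphism
\[ E|_U\cong f^!A \]
covering the identity. In the Dirac case this means $E|_U=(f^!A)^\omega$ for a complex 2-form $\omega$. If a compact Lie group $G$ acts by automorphisms of $E$ and preserves $N$, then it acts holomorphically on $(X,A)$, and $f$ and the isomorphism can be taken equivariant.
\end{theorem}

In particular $i^!E\cong(f|_N)^!A$, so $A$ is a holomorphic extension of the structure induced on $N$, and $f$ takes the place of the retraction $p$ in \eqref{eq:real}. For $N=M$, the theorem says that $E$ is the restriction of a holomorphic structure to a totally real submanifold.

The proof is in Section \ref{subsec:proof}. As in \cite{blm}, we start from a section $\eps$ whose anchor is Euler-like, now with complex coefficients. If $\eps$ is analytic, then $X$ is the zero set of its holomorphic extension. In general $N$ cannot be made analytic together with $E$, as a non-analytic curve in $\C$ shows. We therefore approximate $\eps$ by a holomorphic section, with an error much smaller than the width of its domain.

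\subsection{Approximation on thin tubes}
The next lemma is a variant, with variable width, of the method of H\"ormander--Wermer \cite{hw}. Let $V\to M$ be an analytic complex $G$-vector bundle, with holomorphic extension $\bV\to Z$. Fix invariant Hermitian metrics on $Z$ and $\bV$, and let $B(x,\rho)\subseteq Z$ denote metric balls. By Borel's lemma, a smooth invariant section $\eps$ of $V$ has an invariant \emph{almost holomorphic extension} $\wt\eps$, meaning that $\db\wt\eps$ vanishes to infinite order along $M$. Any two such extensions agree to infinite order along $M$.

\begin{lemma}\label{lem:tube}
For every continuous function $\delta>0$ on $M$, there are an invariant continuous function $0<\rho<\delta$ and an invariant holomorphic section $\sigma$ of $\bV$ over $\bigcup_{x\in M}B(x,\rho(x))$, such that $|\sigma-\wt\eps|\le\delta(x)\rho(x)$ on $B(x,\rho(x))$.
\end{lemma}
\begin{proof}
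Embed $M$ as a closed analytic submanifold of $\R^d$, and write $V$ as the range of an analytic projection $\Pi$ of $M\times\C^k$. Both the embedding and $\Pi$ extend holomorphically to $Z$. Extend $\eps$ to a smooth map $\R^d\to\C^k$, with an almost holomorphic extension $h\colon\C^d\to\C^k$.

Let $r>0$ be a smooth function on $\R^d$, invariant on $M$ and small in the strong $C^2$-topology. Such functions exist: take $\sum t_n\varrho_n$ with small $t_n>0$, where the $\varrho_n\geq0$ are a locally finite family of compactly supported functions, invariant on $M$ and without a common zero. Below, $C(x)$ denotes continuous functions that are independent of $r$. Put $K=2d+4$ and
\[ \mathcal T=\{x+iy\mid |y|<r(x)\},\qquad \phi=K\log r(x)+|y|^2/r(x)^2 . \]
For small $r$, the function $|y|^2-r(x)^2$ is plurisubharmonic on $\C^d$, so $\mathcal T$ is pseudoconvex. On $\mathcal T$, the Levi form of $\phi$ is bounded below by
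$r^{-2}\big(\tfrac12-\mathrm{const}\,(|\nabla r|+r|\nabla^2r|)\big)$,
so $\phi$ is plurisubharmonic. Since $|\db h|\le C(x)r^K$ on $\mathcal T$, we may assume $\int_{\mathcal T}|\db h|^2e^{-\phi}\le1$. H\"ormander's theorem \cite[Theorem 4.4.2]{hor} gives $u$ with
\[ \db u=\db h,\qquad \int_{\mathcal T}|u|^2e^{-\phi}(1+|z|^2)^{-2}\le1 . \]
Let $z=x+iy$ with $|y|\le r(x)/2$. The ball $B$ of radius $r(x)/4$ around $z$ lies in $\mathcal T$, and $e^{-\phi}$ is comparable to $r(x)^{-K}$ on $B$. The interior estimate for $\db$ gives
\[ |u(z)|\le\mathrm{const}\,\big(r^{-d}\|u\|_{L^2(B)}+r\sup_B|\db u|\big)\le C(x)\,r(x)^2 . \]
The pull-back of $\Pi h$ to $Z$ is an almost holomorphic extension of $\eps$. Hence there is an invariant continuous function $c>0$ on $M$, independent of $r$, such that $\Pi(h-u)$ is defined and holomorphic on $B(x,c(x)r(x))$, and differs there from $\wt\eps$ by at most $C(x)r(x)^2$. We may take $C$ invariant. Then the $G$-average $\sigma$ of $\Pi(h-u)$ obeys the same bound. For $r$ small enough, $\rho=cr$ and $\sigma$ have the required properties.
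\end{proof}

\subsection{Proof of the normal form theorem}\label{subsec:proof}
By Theorem \ref{th:analytic} we may assume that $E$ and the action are analytic; ellipticity will not be used again. We are free to shrink $M$ around $N$, so we may assume that $N$ is closed.

By transversality, the anchor induces a surjection $E|_N\to\nu_N\otimes\C$ onto the complexified normal bundle. Choose an invariant complement to its kernel, extend it to a neighborhood, and approximate. This gives an invariant analytic subbundle $V\subseteq E$ for which $V|_N\to\nu_N\otimes\C$ is an isomorphism. As in \cite[Lemma 3.9]{blm}, choose a smooth invariant section $\eps$ of $V$, vanishing along $N$, whose normal derivative is the inverse isomorphism. For $x\in N$, its complexified derivative $d\eps_x\colon T_x^{1,0}Z\cong T_{\C,x}M\to V_x$ satisfies
\begin{equation}\label{eq:deps}
d\eps_x|_{T_\C N}=0,\qquad d\eps_x\circ\an|_{V_x}=\on{id}.
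\end{equation}

Apply Lemma \ref{lem:tube}, with a function $\delta$ to be chosen small. We work near $x\in N$, in a holomorphic chart and trivialization taken from a fixed locally finite family, and write $\delta=\delta(x)$, $\rho=\rho(x)$. The implied constants, and the invariant positive continuous functions $c,c'$ below, depend on $x$ but not on the choice of $\delta$. Taylor's formula gives $\wt\eps(x+w)=d\eps_x(w)+O(|w|^2)$. Using $\rho<\delta$ and Cauchy's estimates, we obtain
\begin{equation}\label{eq:sigma}
\sigma(x+w)=d\eps_x(w)+O(\delta\rho),\qquad d\sigma_{x+w}=d\eps_x+O(\delta)
\end{equation}
for $|w|\le c\rho$. Since $\exp(v)=x+\an(v)+O(|v|^2)$, it follows from \eqref{eq:deps} that on the ball $|v|\le c'\rho$ in $V_x$,
\[ \sigma(\exp v)=v+O(\delta\rho), \]
and that this map has derivative $\on{id}+O(\delta)$. For small $\delta$, the contraction principle shows that it has exactly one zero $v(x)$ in the ball. This zero is nondegenerate, and $v(x)=O(\delta\rho)$.

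By uniqueness and the implicit function theorem, $v$ is a smooth invariant section of $V|_N$. It extends to a smooth invariant section over an invariant neighborhood $U$ of $N$, with $\sigma(\exp v)=0$. Differentiate this equation along a unit vector $\xi\in T_xN$. By \eqref{eq:sigma},
\[ 0=d\eps_x\big(\xi+\an(\nabla_\xi v)\big)+O(\delta)(1+|\nabla_\xi v|), \]
where $\nabla$ is a fixed connection on $V$. By \eqref{eq:deps}, it follows that $\nabla_\xi v=O(\delta)$.

Put $f_t=\exp(tv)$. We have shown that, by choosing $\delta$ small, we can make all $f_t|_N$, $0\le t\le 1$, as close as we wish to the inclusion $N\to Z$ in the strong $C^1$-topology. The inclusion is a closed totally real embedding, transverse to the anchor of $\bE$, and these are open conditions. So they hold for the $f_t|_N$. After shrinking $U$, the maps $f_t\colon U\to Z$ are then transverse to the anchor as well.

Let $X$ be the open subset of $\sigma^{-1}(0)$ where $d\sigma\circ\an$ restricts to an isomorphism of $\bV$. This is an invariant complex submanifold, transverse to the anchor, of dimension $\dim M-\on{rank}V=\dim N$. By \eqref{eq:deps} and \eqref{eq:sigma}, it contains $f_1(N)$. Shrink $U$ so that $f=f_1$ maps $U$ into $X$, and let $A=i_X^!\bE$. Lemma \ref{lem:exp} gives $E|_U\cong f^!A$. Finally, $f|_N$ is totally real and $\dim N=\dim_\C X$, so $\p f$ is surjective along $N$, and hence near $N$. \qed

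\subsection{Local splitting}
At a fixed point of $G$ there may be no invariant transversal of minimal dimension, as for the rotations of $\C$. But the argument above also works with a complex transversal chosen directly in $Z$.

\begin{theorem}[Local splitting of elliptic structures]\label{th:local}
Let $E$ be an elliptic structure over $M$, and $m\in M$. Put $S=\an(E_m)$ and $\PP=S\cap T_mM$. Then $E$ is isomorphic, near $m$, to a product
\[ T_\C\PP\times\wh A, \]
where $A$ is a holomorphic structure near the origin of $T_{\C,m}M/S$ whose anchor vanishes at the origin. In the Dirac case, $A$ is the graph of a holomorphic Poisson structure $\pi$ with $\pi(0)=0$. If a compact group $G$ acts by automorphisms and fixes $m$, the isomorphism can be taken equivariant, for the linear actions on $\PP$ and $T_{\C,m}M/S$.
\end{theorem}
\begin{proof}
We may assume that $E$ is analytic. Near $m$, choose an invariant analytic subbundle $V\subseteq E$ with $\an\colon V_m\to S$ an isomorphism. Choose an invariant holomorphic section $\sigma$ of $\bV$ with $\sigma(m)=0$ and $d\sigma_m\circ\an|_{V_m}=\on{id}$. Then $X=\sigma^{-1}(0)$ is a complex submanifold near $m$, with $T_m^{1,0}X$ complementary to $S$. So the anchor of $A=i_X^!\bE$ vanishes at $m$.

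The implicit function theorem gives an invariant section $v$ of $V$ near $m$ with $v(m)=0$ and $\sigma(\exp v)=0$. At $m$, the maps $f_t=\exp(tv)$ satisfy $\p f_t=\on{id}-t\,\an\circ d\sigma_m$. This is the identity modulo $S$, so the $f_t$ are transverse to the anchor near $m$. By Lemma \ref{lem:exp}, $E\cong f_1^!A$ near $m$.

The real differential of $f_1$ at $m$ is the quotient map $T_mM\to T_{\C,m}M/S$. It is onto by ellipticity, and its kernel is $\PP$. By Bochner's linearization theorem, there are equivariant coordinates, holomorphic on $X$, in which $f_1$ is the projection $\PP\times X\to X$. Thus $f_1^!A=T_\C\PP\times\wh A$. In the Dirac case, remove the holomorphic twisting form by an invariant holomorphic $B$-field. Since the anchor of $A$ vanishes at the origin, $A$ is then the graph of a Poisson structure vanishing there.
\end{proof}

\subsection{Uniqueness of transverse structures}
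For generalized complex structures, the following is due to Bailey--Gualtieri \cite{bg}, who also argue by interpolating between two models.

\begin{proposition}\label{prop:unique}
The germ of $A$, respectively of $\pi$, in Theorem \ref{th:local} is determined up to holomorphic isomorphism by the germ of $E$ at $m$.
\end{proposition}
\begin{proof}
First recall that for a holomorphic structure, the germ induced on a transversal of minimal dimension depends only on the leaf. Indeed, two such transversals through the same point are related by a map $\exp(v)$ as in the proof of Theorem \ref{th:local}, now with $v$ holomorphic, and the isomorphism from Lemma \ref{lem:homotopy} is then holomorphic. Moreover, the flows of holomorphic sections act transitively on each leaf, by local automorphisms. In the Dirac case this determines $\pi$ up to a closed holomorphic $B$-field $d\beta$. Since $\pi(0)=0$, the transforms $\pi_t$ of $\pi$ by $t\,d\beta$ are Poisson structures near $0$, and Moser's argument with the vector fields $\pi_t^\sharp\beta$ shows that they are isomorphic.

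Now consider two splittings of $E$, with holomorphic factors $A_0,A_1$. In the Lie algebroid case, they give two charts centered at $m$, each with a frame in which $E$ is analytic. In the Dirac case we may assume $\eta=0$, and they give two charts, each with a 1-form $\beta$ such that $E^{d\beta}$ is analytic. After reflecting a coordinate if necessary, join the two sets of data by a smooth path, constant for $t\le\frac13$ and for $t\ge\frac23$. The charts $x^t$, together with $t$, define an analytic structure on a neighborhood of $\{m\}\times\R$ in $M\times\R$. Let $E'$ be $E\times T_\C\R$. In the Lie algebroid case we make it an analytic vector bundle using the path of frames and $\p_t$. In the Dirac case we transform it by the differential of the path of 1-forms, viewed as a 1-form on $M\times\R$. In both cases the structure $E'$ is analytic near $(m,0)$ and $(m,1)$.

Apply Proposition \ref{prop:gauge}(a) to $E'$, respectively to $L(E')$. We obtain an isomorphism from $E'$ to an analytic structure $E''$, which is analytic near these two points. Near $(m,k)$, the holomorphic extension of $E'$ is the product of $A_k$ and a holomorphic tangent bundle. Hence $A_0$ and $A_1$ are the transverse structures of $\bE''$ at the images of $(m,0)$ and $(m,1)$. These images lie on the same leaf, because $\{m\}\times\R$ is an integral curve of the anchor of a section of $E'$.
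\end{proof}

\begin{corollary}[Local classification]
Isomorphism classes of germs of elliptic complex Lie algebroids correspond bijectively to pairs consisting of an integer $\dim\PP\geq0$ and an isomorphism class of germs of holomorphic Lie algebroids whose anchor vanishes at the base point. The same holds for elliptic Dirac structures, with holomorphic Poisson structures vanishing at the base point.
\end{corollary}

\subsection{The role of ellipticity}
No weaker condition on $\an(E_m)$ yields a holomorphic model.

\begin{proposition}
Let $S\subseteq\C^n$ be a complex subspace with $S+\ol S\ne\C^n$. There is a complex Lie algebroid over $\R^n$, whose anchor has range $S$ at the origin, that is not of the form $f^!A$ near the origin for any holomorphic $A$ and any $f$ with $\p f$ surjective.
\end{proposition}
\begin{proof}
Choose linear coordinates $(t,z,y)\in\R^d\times\C^p\times\R^q$, with $q\geq1$, such that $S$ is spanned by the $\p_{t_i}$ and $\p_{\bar z_j}$. Let $E$ have a commuting frame whose anchors are these vector fields and $h(y_1)\p_{y_1}$, where $h$ vanishes exactly for $y_1\le0$. The anchor has corank $p+q$ for $y_1\le0$, and smaller corank for $y_1>0$.

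Suppose $E=f^!A$ over a ball around the origin, with $X$ connected. The anchor of $A$ has the same corank at $f(x)$ as that of $E$ at $x$. If a holomorphic function vanishes on the image under $f$ of an open set, then so do all its derivatives, because $\p f$ is surjective. So the analytic subset of $X$ where the corank is at least $p+q$ has interior points. It is therefore all of $X$, a contradiction.
\end{proof}

The theorem also fails for injective anchors. Nirenberg \cite{nir2} found a nowhere vanishing complex vector field on $\R^2$ that has only constant first integrals near the origin. For the line bundle it spans and a transversal curve, $A$ would have rank zero, and $f$ would be a nonconstant first integral.

\section{Generalized complex manifolds}\label{sec:gcs}

A generalized complex structure is a complex Dirac structure $E$, relative to a real 3-form, with $E\cap\ol E=0$. It is elliptic, so Theorem \ref{th:main} applies to all of its transversals. These need not be transverse to the underlying real Poisson structure, as is required in \cite[Section 7]{blm}. Equivalences of generalized complex structures involve only \emph{real} $B$-fields, and our results hold in this finer sense too.

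\begin{theorem}\label{th:gcs}
Let $(M,E)$ be a generalized complex manifold with an action of a compact Lie group $G$.
\begin{enumerate}
\item[(a)] Up to an equivariant diffeomorphism and a real invariant $B$-field, $E$ is analytic on all of $M$.
\item[(b)] Near a fixed point $m$, and up to the same equivalences, $E$ is the product of a symplectic representation of $G$ and an invariant holomorphic Poisson structure on a complex representation of $G$, vanishing at the origin.
\end{enumerate}
\end{theorem}
For $G=\{1\}$, part (b) is Bailey's theorem \cite{bai}.
\begin{proof}
Part (a) follows from Proposition \ref{prop:gauge}(b), after making $\eta$ analytic by a real $B$-field.

For (b), we may assume $\eta=0$. By Theorem \ref{th:local}, $E=(T_\C\PP\times\wh A)^\omega$ for an invariant closed complex 2-form $\omega$. A real element $v+\mu$ of such a structure at $m$ has $v\in\PP$, and $\mu-\iota_v\omega$ is a $(1,0)$-covector on the second factor. It follows that the structure is generalized complex at $m$ if and only if $\on{Im}\omega_m$ is nondegenerate on $\PP$. Let $\omega_0$ be the constant form on $\PP$ given by this restriction. Write $\on{Im}\omega=\omega_0+d\alpha$, where $\alpha$ is real, invariant, and vanishes at $m$. Then
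\[ E_t=(T_\C\PP\times\wh A)^{\on{Re}\omega+i\omega_0+it\,d\alpha},\qquad 0\le t\le1, \]
are generalized complex structures near $m$. We have $E_1=E$, and $E_0$ is a real $B$-field transform of the desired product.

Since $E_t\cap\ol{E_t}=0$, there are unique real $Y_t,\beta_t$ with $Y_t+\beta_t+i\alpha\in\Gamma(E_t)$. They are invariant and vanish at $m$, and isotropy gives $\alpha(Y_t)=0$. The Dirac structure $(E_0\times T_\C[0,1])^{i\,d(t\alpha)}$ restricts to $E_t$ on the slices. It contains $\p_t+i\alpha$ and $Y_t+\beta_t+i\alpha$, and hence the real section $\p_t-Y_t-\beta_t$. The flow of $-Y_t$ exists near $m$ up to time $1$. Use it to straighten $\p_t-Y_t$ into $\p_t$, and apply Lemma \ref{lem:homotopy}. This shows that $E_0$ and $E_1$ differ by an equivariant diffeomorphism and a real invariant closed 2-form.
\end{proof}

\section{Relatively elliptic Lie algebroids}\label{sec:relative}

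The real splitting theorem allows an arbitrary smooth transverse factor, while the elliptic one produces a holomorphic factor. We finish with a common generalization. It is local, and we prove it only for Lie algebroids and without a group action.

\subsection{Splitting theorem}
\begin{definition}
Let $F\to M$ be a real Lie algebroid. A complex Lie algebroid $E\to M$ is \emph{elliptic relative to $F$} if it comes with a morphism $\bb\colon E\to F_\C$, covering the identity, such that $\bb(E)+\ol{\bb(E)}=F_\C$.
\end{definition}

\begin{theorem}\label{th:relative}
Let $E$ be elliptic relative to $F$, and $m\in M$. Suppose that every real vector in $\an(E_m)$ is the anchor of some $e\in E_m$ with $\bb(e)\in F$. Then there are coordinates $(t,z,y)\in\R^d\times\C^p\times\R^q$ centered at $m$, and a local frame $e_1,\dots,e_{d+p},k_1,\dots,k_s$ of $E$, such that:
\begin{enumerate}
\item the $e_i$ commute with all members of the frame, and their anchors are $\p_{t_1},\dots,\p_{t_d},\p_{\bar z_1},\dots,\p_{\bar z_p}$;
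\item the $k_\alpha$ span a Lie subalgebroid, and their anchors are combinations of the $\p_z,\p_y$ and vanish at $m$;
\item all structure functions are independent of $t$ and holomorphic in $z$.
\end{enumerate}
\end{theorem}

The assumption at $m$ is automatic if $E=F_\C$, or if the anchor of $F$ is injective. For $E=F_\C$ we have $p=0$, and the statement is the complexified form of \cite[Corollary 4.2]{blm} for the trivial group. For $F=TM$ it is Theorem \ref{th:local}. If $F$ is a regular foliation, it extends Nirenberg's theorem \cite{nir1} to Lie algebroids whose anchor has varying rank.

The assumption at $m$ cannot be dropped. Let $F$ have the commuting frame $\p_t,\ y\p_y$ over $\R^2$, and let $E$ be spanned by $\p_t+iy\p_y$. The range of the anchor at the origin contains $\p_t$, but every section with real anchor vanishes there.

\subsection{Families of elliptic Lie algebroids}
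\begin{lemma}\label{lem:family}
Let $E_y$ be a smooth family of elliptic Lie algebroids near $0\in\R^n$. For $y$ near $0$ there is a smooth family of Lie algebroid morphisms
\[ T_\C\R^{d'}\times T^{0,1}\C^{p'}\to E_y, \]
defined near the origin and covering local diffeomorphisms $g_y$ with $g_0(0)=0$, where $d'+p'$ is the rank of the anchor of $E_0$ at the origin.
\end{lemma}
\begin{proof}
Trivialize the bundles $E_y$, and consider the Dirac structures $L(E_y)$ with their twisted $\mathrm U(1)$-action. Apply Proposition \ref{prop:gauge} to $L(E_0)$, and transform the whole family by the resulting isomorphism. We get a family $L_y$ with $L_0$ analytic, whose fixed parts are isomorphic to the $E_y$. In Section \ref{subsec:gauge}, take $R=L_0$, and let $\Phi_y$ be the operator defined by $L_y$. Then $\Phi_0(0)=0$.

Let $\Omega$ be an invariant ball around the point corresponding to the origin. As in \eqref{eq:submersion}, the map $(s,c)\mapsto\Phi_0(s)-[c]$ is a submersion at $(0,0)$ for a suitable finite-dimensional $C\subseteq\OO$. The implicit function theorem gives solutions of $\Phi_y(s_y)=[c_y]$ that depend smoothly on $y$, with $s_0=0$ and $c_0=0$. By interior elliptic regularity, applied also to the $y$-derivatives, $s_y$ is jointly smooth in the base point and $y$. Lemma \ref{lem:regularity}, applied to \eqref{eq:system}, shows that the transformed Dirac structures have local holomorphic extensions depending smoothly on $y$. Passing to fixed parts, we may thus assume that the $E_y$ are the restrictions of a smooth family of holomorphic Lie algebroids.

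Now carry out the proof of Theorem \ref{th:local}, with $V$ and $\sigma$ chosen for $y=0$ and with $\exp$ depending on $y$. It gives smooth families of submersions $f_y$ onto an open subset of $\C^{p'}$, and of isomorphisms $E_y\cong f_y^!A_y$. The map $v\mapsto(v,0)$ includes $\ker\p f_y$ as a Lie subalgebroid of $f_y^!A_y$. In coordinates for which $f_y$ is a projection, this subalgebroid is $T_\C\R^{d'}\times T^{0,1}\C^{p'}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:relative}}
Let $\mathcal G$ be a local Lie groupoid integrating $F$ (see e.g.\ \cite{cms}), with source $\mathsf s$ and target $\mathsf t$. The complex right-invariant vector fields defined by the sections $\bb(\sigma)$, $\sigma\in\Gamma(E)$, give an action of $E$ on $\mathcal G$ along $\mathsf t$, tangent to the source fibers. The action Lie algebroid $E_y$ over $\mathsf s^{-1}(y)$ is elliptic, and comes with a morphism $E_y\to E$ covering $\mathsf t$. Let $y$ vary in a submanifold $Q$ through $m$ whose tangent space is complementary to $\an(F_m)$. Lemma \ref{lem:family}, applied at the unit $1_m$, gives morphisms
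\begin{equation}\label{eq:morphisms}
T_\C\R^{d'}\times T^{0,1}\C^{p'}\to E
\end{equation}
covering $\mathsf t\circ g_y$.

Let $\tau\colon\R^{d'}\times\C^{p'}\to T_mM$ be the differential of $\mathsf t\circ g_m$ at the origin. Its range is $\an(F_m)$, and its complexification maps the span of the $\p_t,\p_{\bar z}$ onto $S=\an(E_m)$. The differential of $g_m$ identifies $\R^{d'}$ with $\bb(E_m)\cap F_m$. So by assumption, $\tau(\R^{d'})$ equals $\PP=S\cap T_mM$. The induced surjection $\C^{p'}\to\an(F_m)/\PP$ is complex-linear, for the complex structure on the target with $(0,1)$-space $S/\PP_\C$. Choose a subspace $\R^d\subseteq\R^{d'}$ mapping isomorphically onto $\PP$, and a complex subspace $\C^p\subseteq\C^{p'}$ mapping isomorphically onto $\an(F_m)/\PP$. Then
\[ \R^d\times\C^p\times Q\to M,\qquad (t,z,y)\mapsto\mathsf t(g_y(t,z)) \]
is a local diffeomorphism, since its derivative along $Q$ is the identity modulo $\an(F_m)$. In these coordinates, the morphisms \eqref{eq:morphisms} give commuting sections $e_i$ of $E$. Their anchors are the $\p_t,\p_{\bar z}$, which span $S$ at $m$.

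Let $K\subseteq E$ consist of the elements whose anchor annihilates all $t_i$ and $\bar z_j$. This is a Lie subalgebroid complementary to the span of the $e_i$, and its anchor vanishes at $m$. The operators $[e_i,\cdot]$ preserve $\Gamma(K)$ and commute with each other. So they define a flat partial connection on $K$ in the directions $\p_t,\p_{\bar z}$. It has a local parallel frame $k_\alpha$: on the slice $t=0$ use the Koszul--Malgrange theorem \cite{km} with the parameter $y$, and extend by parallel transport in $t$. Finally, $[e_i,\cdot]$ is a derivation of the bracket, compatible with the anchor, and it annihilates the frame. Hence the structure functions are annihilated by the $\p_t$ and $\p_{\bar z}$. \qed

\end{document}
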